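\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\jy}{\langle y_1\rangle}

\begin{document}

\title[Minimal mass blow-up without virial estimates]
{Minimal mass blow-up for the 2D cubic Zakharov--Kuznetsov equation without virial estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

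\begin{abstract}
We give a short proof of the theorem of Lan--Yuan~\cite{LY} that the
mass-critical Zakharov--Kuznetsov equation
\[
\partial_t\phi+\partial_{x_1}(\Delta\phi+\phi^3)=0,\quad x\in\R^2,
\]
has an $H^{\frac79}$ solution with the mass of the ground state which blows up
in finite time, at the scale $t^{1/(3-\theta)}$, where $\theta\approx1.66$.
The proof needs no virial estimate and no numerically verified spectral
property. It rests on a profile of arbitrarily high order and on one energy
estimate with one explicit weight. It also gives the result in $H^\sigma$ for
every $\sigma<\theta/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This article concerns blow-up at the threshold mass for the cubic
Zakharov--Kuznetsov (ZK) equation in the plane,
\begin{equation}\label{CP}
\partial_t\phi+\partial_{x_1}(\Delta\phi+\phi^3)=0,\quad x=(x_1,x_2)\in\R^2 .
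\end{equation}
The $L^2$ norm is preserved by the flow and by the scaling
$\phi\mapsto\lambda^{-1}\phi(\lambda^{-3}t,\lambda^{-1}x)$. Let $Q$ be the ground
state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$.
Solutions with $\|\phi\|_{L^2}<\|Q\|_{L^2}$ are global in
$H^1$~\cite{LinPas,Weinstein}, and even in $H^\sigma$ for
$\sigma>\frac34$~\cite{BGFR}. Lan--Yuan~\cite{LY} proved that this fails in
$H^{\frac79}$ when $\|\phi\|_{L^2}=\|Q\|_{L^2}$. The blow-up rate involves the constants
\begin{equation}\label{def:theta}
\theta=2\bigg(\int_\R\frac{|\widehat F(\xi)|^2}{1+\xi^2}\dd\xi\bigg)\bigg/
\bigg(\int_\R|\widehat F(\xi)|^2\dd\xi\bigg)\quad\mbox{and}\quad
\nu=\frac1{3-\theta},
\end{equation}
where $F(y_2)=\int_\R(Q+y\cdot\nabla Q)\dd y_1$. We reprove their theorem in the
following form.

\begin{theorem}\label{thm:main}
There are $T_0>0$, a solution $\cS$ of~\eqref{CP} on $(0,T_0]$ with
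$\|\cS(t)\|_{L^2}=\|Q\|_{L^2}$, and functions
\begin{equation}\label{est:laws}
\lambda(t)=t^{\frac1{3-\theta}}\big(1+O(t^{\nu\theta})\big),\qquad
z(t)=-\frac{3-\theta}{\theta-1}\,t^{-\frac{\theta-1}{3-\theta}}+O(t^\nu),
\end{equation}
such that, for every $\sigma\in[\frac79,\frac\theta2)$, we have
$\cS\in C((0,T_0];H^\sigma(\R^2))$ and
\begin{equation}\label{est:main}
\bigg\|\cS(t)-\frac1{\lambda(t)}Q\bigg(\frac{\cdot-(z(t),0)}{\lambda(t)}\bigg)\bigg\|_{H^\sigma}
\le C_\sigma\lambda(t)^{\frac\theta2-\sigma}\to0\quad\mbox{as}\ t\downarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
The case $\sigma=\frac79$ is \cite[Theorem 1.1]{LY}. The rates there are meant up
to positive constants, and rescaling $\cS$ produces the constants found in that
paper. The value $\frac\theta2$ is predicted in \cite[Remark 1.4]{LY} to be the
optimal index. We do not discuss this endpoint.
\end{remark}

\begin{remark}
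Clearly $\theta<2$. The only numerical information we use is
$\theta>\frac{14}9$. As in~\cite{LY}, we take it from the evaluation
$\theta\approx1.66$ in \cite[Appendix A]{CLY}. For a certified enclosure, see
\cite[Theorem E.2]{BGMY} and the account in \cite[\S1.3]{Bozgan}.
\end{remark}

\subsection{Previous results}
Blow-up for~\eqref{CP} slightly above the threshold mass was established by
Farah--Holmer--Roudenko--Yang~\cite{FHRY}. The flow near $Q$ was then classified,
for data decaying on the right, by Chen--Lan--Yuan~\cite{CLY} and by
Bozgan--Ghoul--Masmoudi--Yang~\cite{BGMY}, who identified the exponent $\nu$.
Bozgan~\cite{Bozgan} obtained a continuum of other rates. These three works adapt
the energy-virial method which Martel--Merle--Rapha\"el~\cite{MMR} developed for the
critical generalized KdV (gKdV) equation.

At the threshold, blow-up occurs in $H^1$ for the critical NLS and gKdV
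equations~\cite{Merlenls,MMR1}, but not for~\eqref{CP}, by~\cite{CLYMINI}. To our
knowledge, \cite{LY} contains the only earlier construction of a minimal mass
blow-up solution of~\eqref{CP}.

\subsection{Comparison with the proof of Lan--Yuan}
We keep the outline of~\cite{LY}, which is itself inspired by
Martel--Pilod~\cite{MartelPilod}. One starts from an approximate profile at times
$t_n\downarrow0$, bounds the remainder first in a weighted $H^1$ norm and then in
$H^\sigma$, and concludes by compactness as in~\cite{Merlek,Martel,RaSz}.

The main difference is the weighted $H^1$ bound. In~\cite{LY} it comes from an
energy estimate coupled with a virial estimate for a regularized dual problem. This
takes a family of weights and a coercivity property checked numerically
in~\cite{FHRY}. Here the virial estimate disappears and a single weight suffices.
The $H^\sigma$ bound is also shorter: it uses two estimates for free waves, and no
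Strichartz estimate, retarded smoothing estimate or fractional Leibniz rule.
Finally, the weak continuity of the flow is not needed.

Several other ideas are borrowed. The first corrector and its relation to $\theta$
come from~\cite{MMR,CLY,BGMY}. Higher correctors with polynomial growth appear
in~\cite{Comkdv,MartelPilod,LY}. Energies localized by monotone weights go back to
Kato~\cite{Kato} and are used in this way in~\cite{Martel,MMR}. Approximation from
below the threshold mass is used in~\cite{MMR1}. Beating a polynomial loss with a
very accurate ansatz is familiar from Bourgain--Wang~\cite{BW} and
Krieger--Schlag--Tataru~\cite{KST}. The pairing of smoothing and maximal estimates is
due to Kenig--Ponce--Vega~\cite{KPV}. No result of~\cite{LY} is used.

\subsection{A roadmap of the proof}
Let $s$ be the rescaled time and $b\approx\lambda_s/\lambda$, so that formally
$b_s\approx\theta b^2$. For any integer $K$, Section~\ref{S:Profile} provides a
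profile whose error near the soliton is at most $b^{K+1}$. In
Section~\ref{S:Modula} we assume that the remainder is at most $b^K$ in the $H^1$
norm with weight
\[
\psi=(1+be^{-\kappa y_1})^{-1}.
\]
This weight cuts off the tail of the profile at a distance of order $|\log b|$ behind
the soliton. On the soliton itself $\psi'=O(b)$, so the quadratic form which usually
calls for a virial argument is only an error term. In Section~\ref{S:Energy} we
find that the weighted energy satisfies $\cF_s\le Cb^{2K+1}$, \emph{with $C$
independent of $K$}. Integration gives $\cF\lesssim K^{-1}b^{2K}$, which improves the
assumption when $K$ is large. Section~\ref{S:End} contains the $H^\sigma$ bound and
the passage to the limit.

\subsection{Notation and conventions}\label{SS:Nota}
We write $\partial_1,\partial_2$ for space derivatives, $(\cdot,\cdot)$ for the
$L^2(\R^2)$ pairing, $\langle r\rangle=(1+|r|^2)^{1/2}$, and
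\[
\Lambda=1+y\cdot\nabla,\quad \cL=-\Delta+1-3Q^2,\quad
d(y)=\max(y_1,0)+|y_2|,\quad U(t)=e^{-t\partial_1\Delta}.
\]
The constant $\kappa\in(0,\frac1{10})$ is universal. It is fixed in
Lemma~\ref{le:forms}, which does not involve the profile. We set
\[
\|f\|_\sharp=\|e^{\kappa y_1/2}f\|_{L^2}.
\]

The integer $K\ge2$ is fixed in \S\ref{SS:close}. Until then, \emph{the constants in
$\lesssim$, $\asymp$ and $O$ are independent of $K$}, while those in $\lesssim_K$ and
$O_K$ may depend on it. We always take $0<b\le b_0$, with $b_0=b_0(K)$ as small as
needed. For instance, a quantity which is $O_K(b^2)$ is also $O(b)$. No constant
depends on the index $n$ introduced below.

Besides Proposition~\ref{prop:L}, we quote two standard facts.
First, data in $H^\infty=\bigcap_kH^k$ with $L^2$ norm less than $\|Q\|_{L^2}$
generate a unique global solution $\phi\in C^1(\R;H^\infty)$ of~\eqref{CP}, with
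constant mass. This is the $H^1$ theory of~\cite{LinPas} together with persistence of
regularity (see also \cite[Lemma A.1]{Bozgan}).
Second, for $t$ ranging over $[0,1]$,
\begin{equation}\label{est:free}
\|\nabla U(t)f\|_{L^\infty_{x_1}L^2_{x_2,t}}\lesssim\|f\|_{L^2},\qquad
\|U(t)f\|_{L^4_{x_1}L^\infty_{x_2,t}}\lesssim\|f\|_{H^{\frac79}} .
\end{equation}
See \cite[\S1]{RV} and~\cite{LinPasJFA}, where $\frac79$ may be any index above $\frac34$.

\section{Blow-up profile}\label{S:Profile}

\subsection{The linearized operator}
The following facts are classical; see \cite[\S3]{FHR} and \cite[Proposition 2.1]{CLY}.

\begin{proposition}\label{prop:L}
The function $Q$ and its derivatives are $O(e^{-|y|})$, and the following hold.
\begin{enumerate}
\item We have $\cL\nabla Q=0$, $\cL\Lambda Q=-2Q$ and $(\Lambda Q,Q)=0$.
\item If $g\in L^2$ is orthogonal to $\nabla Q$, then $\cL f=g$ has a unique solution
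$f\in H^2$ orthogonal to $\nabla Q$.
\item There is $\mu>0$ such that, for all $f\in H^1$,
\[
(\cL f,f)\ge\mu\|f\|_{H^1}^2-\mu^{-1}\big((f,Q^3)^2+|(f,\nabla Q)|^2\big).
\]
\end{enumerate}
\end{proposition}

For $m\in\mathbb Z$, let $\cZ_m$ be the space of smooth functions, even in $y_2$, such that
\[
|\partial^\alpha f(y)|\le C_{\alpha,a}\jy^{m-\alpha_1}e^{-ad(y)}
\quad\mbox{for all}\ \alpha\in\mathbb N^2\ \mbox{and}\ 0<a<\tfrac12 .
\]
Then $Q$ lies in every $\cZ_m$, and
\[
\Lambda\cZ_m\subset\cZ_m,\qquad \partial_1\cZ_m\subset\cZ_{m-1},\qquad
\cZ_m\cdot\cZ_{m'}\subset\cZ_{m+m'}.
\]
For $m\ge0$, the integral $\int_{y_1}^\infty$ in the first variable maps $\cZ_m$ to
$\cZ_{m+1}$. Moreover $(1-\Delta)^{-1}$ preserves $\cZ_m$. Indeed, $d$ is
$\sqrt2$-Lipschitz, and the convolution kernel of $(1-\Delta)^{-1}$ is integrable
against $\langle y\rangle^ke^{|y|/\sqrt2}$ for every $k$.

\begin{lemma}\label{le:invert}
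If $g\in\cZ_m$ and $(g,\partial_1Q)=0$, then $\cL f=g$ has a solution $f\in\cZ_m$.
\end{lemma}

\begin{proof}
Let $f_0=(1-\Delta)^{-1}g$. The function $3Q^2f_0$ belongs to $H^\infty$, and
\[
(3Q^2f_0,\nabla Q)=(f_0,(1-\Delta)\nabla Q)=(g,\nabla Q)=0 .
\]
So there is $f_1\in H^\infty$, even in $y_2$, with $\cL f_1=3Q^2f_0$. The sum
$f=f_0+f_1$ solves $\cL f=g$. Since $Q^2f\in\cZ_m$, we get
$f=(1-\Delta)^{-1}(g+3Q^2f)\in\cZ_m$.
\end{proof}

\subsection{Construction of the blow-up profile}
To a family of functions $W=W_b(y)$ and a scalar function $\Gamma(b)$ we associate the error
\begin{equation}\label{def:Psi}
\Psi=\Gamma(b)\partial_bW-b\Lambda W+\partial_1(\Delta W-W+W^3).
\end{equation}

\begin{lemma}[Formal solution]\label{le:formal}
Let $P_0=Q$. There are $P_k\in\cZ_{k-1}$ $(k\ge1)$ and $c_k\in\R$ $(k\ge2)$ such that
the formal series $W=\sum_{k\ge0}b^kP_k$ and $\Gamma=\sum_{k\ge2}c_kb^k$ give
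$\Psi=0$. Moreover,
\[
(P_1,Q)<0\quad\mbox{and}\quad c_2=\theta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} First order. The coefficient of $b$ in $\Psi$ is
$-\partial_1\cL P_1-\Lambda Q$. The function $\Phi=\int_{y_1}^\infty\Lambda Q$ lies in
$\cZ_0$, and $(\Phi,\partial_1Q)=(\Lambda Q,Q)=0$. We take $P_1\in\cZ_0$ with
$\cL P_1=\Phi$. Since $\Phi\to F$ as $y_1\to-\infty$,
\begin{equation}\label{equ:PQ}
(P_1,Q)=-\tfrac12(\cL P_1,\Lambda Q)=\tfrac12(\Phi,\partial_1\Phi)=-\tfrac14\int_\R F^2\dd y_2 .
\end{equation}
This is negative, because $\int_\R F=-\int_{\R^2}Q\ne0$.

\smallskip
\textbf{Step 2.} Induction. For $k\ge2$, the coefficient of $b^k$ is
$c_kP_1+E_k-\partial_1\cL P_k$, where
\[
E_k=\sum_{l=2}^{k-1}l\,c_{k+1-l}P_l-\Lambda P_{k-1}
+\partial_1\sum_{\substack{i+j+l=k\\ 0\le i,j,l<k}}P_iP_jP_l\ \in\cZ_{k-2}
\]
involves only earlier terms. Choose $c_k$ so that $(c_kP_1+E_k,Q)=0$. Then
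Lemma~\ref{le:invert} applies to $g=-\int_{y_1}^\infty(c_kP_1+E_k)\in\cZ_{k-1}$ and
provides $P_k$.

\smallskip
\textbf{Step 3.} Value of $c_2$. We have $E_2=-\Lambda P_1+3\partial_1(QP_1^2)$ and
$\Lambda Q=-\partial_1\cL P_1$. Hence
\[
c_2(P_1,Q)=(P_1,\partial_1\cL P_1)+3(P_1^2,Q\partial_1Q)=\int P_1(1-\Delta)\partial_1P_1 .
\]
The last integrand equals
$\frac12\partial_1(P_1^2+|\nabla P_1|^2)-\operatorname{div}(P_1\nabla\partial_1P_1)$.
The divergence contributes nothing, since $\partial_1P_1\in\cZ_{-1}$. Let
$p=(1-\partial_2^2)^{-1}F$. By dominated convergence in
$P_1=(1-\Delta)^{-1}(\Phi+3Q^2P_1)$, we have $P_1\to p$ and $\nabla P_1\to(0,p')$ as
$y_1\to-\infty$. Therefore
\[
c_2(P_1,Q)=-\frac12\int_\R\big(p^2+(p')^2\big)\dd y_2
=-\frac12\int_\R\frac{|\widehat F(\xi)|^2}{1+\xi^2}\dd\xi ,
\]
with the unitary Fourier transform. Dividing by~\eqref{equ:PQ} gives $c_2=\theta$.
\end{proof}

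Fix a smooth function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,-2]$ and equals
$1$ on $[-1,\infty)$. For $\delta\in(0,1]$, we set from now on
\[
W=Q+V,\qquad V=\chi\Big(\frac{by_1}\delta\Big)\sum_{k=1}^{K+1}b^kP_k,\qquad
\Gamma(b)=\sum_{k=2}^{K+1}c_kb^k,
\]
and we define $\Psi$ by~\eqref{def:Psi}.

\begin{proposition}\label{prop:W}
There is $\delta=\delta(K)$ such that the following hold.
\begin{enumerate}
\item \emph{Pointwise bounds.} For $|\alpha|\le4$,
\begin{equation}\label{est:V}
|\partial^\alpha V|+|\partial^\alpha\Lambda V|+b|\partial^\alpha\partial_bV|
\lesssim_Kb\jy^{-\alpha_1}e^{-d/4}\mathbf 1_{\{y_1\ge-2\delta/b\}} .
\end{equation}
In particular, $V$, $\Lambda V$ and $b\partial_bV$ are $O_K(b^{1/2})$ in $H^2$.
\item \emph{Weighted bounds.} We have $\|\partial_bV-P_1\|_\sharp\lesssim_Kb$ and
\[
\|V\|_\sharp+\|\partial_1V\|_\sharp+\|\Lambda V\|_\sharp+\|W^2-Q^2\|_{L^\infty}\lesssim b .
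\]
\item \emph{Error.} We have $\|\Psi\|_\sharp\le b^{K+1}$ and $\|\Psi\|_{H^1}\lesssim_Kb^{3/2}$.
\item \emph{Mass.} We have $\|W\|_{L^2}<\|Q\|_{L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (i). We use $P_k\in\cZ_{k-1}$. For $-2\delta/b\le y_1\le0$ we have
$b\jy\le3$, and for $y_1>0$ the exponential decay absorbs all powers of $y_1$. The
$j$-th derivative of the cut-off is $O(\jy^{-j})$, and $b\partial_b$ acts on the
cut-off as $y_1\partial_1$ does. This gives~\eqref{est:V}. The constant in the bound
on $|V|$ does not depend on $\delta$.

\smallskip
Proof of (ii). Where the cut-off differs from $1$, we have $1\le b|y_1|/\delta$.
Thus $V-bP_1$, and its images under $\partial_1$, $\Lambda$ and $b\partial_b$, are
$O_K(b^2\jy^Ke^{-d/4})$. Also $V^2=O_K(b^2)$. Since $P_1$ does not depend on $K$,
(ii) follows.

\smallskip
Proof of (iii). For $y_1>-\delta/b$, Lemma~\ref{le:formal} shows that
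$\Psi=\sum_{k=K+2}^{3K+3}b^k\widetilde E_k$. Here $\widetilde E_k\in\cZ_{k-2}$ is
obtained from $E_k$ by setting $P_l=0$ and $c_l=0$ for $l>K+1$. For
$y_1\le-\delta/b$, we write
\[
\Psi=\Gamma\partial_bV-b\Lambda V-b\Lambda Q+\partial_1(\Delta V-V+W^3-Q^3).
\]
By~\eqref{est:V} and the decay of $Q$, each term and its gradient is
$O_K(\jy^{-2}e^{-d/4})$ there. In both regions we obtain
\[
|\Psi|+|\nabla\Psi|\lesssim_K\min(1,b\jy)^{K+2}\jy^{-2}e^{-d/4}.
\]
Hence $\|\Psi\|_\sharp\lesssim_Kb^{K+2}$ and $\|\Psi\|_{H^1}\lesssim_Kb^{3/2}$.

\smallskip
Proof of (iv). By the proofs of (i) and (ii), with $C_K$ independent of $\delta$,
\[
\|W\|_{L^2}^2-\|Q\|_{L^2}^2=2(V,Q)+\|V\|_{L^2}^2\le2b(P_1,Q)+C_K\delta b+C_{K,\delta}b^2 .
\]
We choose $\delta$ with $C_K\delta\le|(P_1,Q)|$, and then $b_0$ small.
\end{proof}

\section{Modulation estimates}\label{S:Modula}

\subsection{Geometric decomposition}
For $\lambda>0$ and $z\in\R$, let
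\[
\cT f(x)=\frac1\lambda f\Big(\frac{x-(z,0)}\lambda\Big).
\]
For large $n$, let $t_n=1/n$, and let $\phi_n$ solve~\eqref{CP} with
$\phi_n(t_n)=\cT W_b$, where
\begin{equation}\label{equ:data}
\lambda(t_n)=t_n^\nu,\qquad z(t_n)=-\frac{t_n^{1-2\nu}}{2\nu-1},\qquad b(t_n)=\nu t_n^{\nu\theta}.
\end{equation}
By Proposition~\ref{prop:W}(iv), $\phi_n$ is global and smooth. By uniqueness it is
even in $x_2$. We omit the index $n$ until \S\ref{SS:limit}.

We look for $C^1$ functions $(\lambda,z,b)$, starting from~\eqref{equ:data}, such that
\begin{equation}\label{equ:ortho}
\phi=\cT(W_b+\varepsilon),\qquad
(\varepsilon,Q^3)=(\varepsilon,\partial_1Q)=(\varepsilon,Q)=0 .
\end{equation}
Applied to $\varepsilon=\cT^{-1}\phi-W_b$, the derivatives $\lambda\partial_\lambda$,
$\lambda\partial_z$, $\partial_b$ give $\Lambda(W+\varepsilon)$,
$\partial_1(W+\varepsilon)$, $-\partial_bV$. If $b$ and
$\|e^{-|y|/4}\varepsilon\|_{L^2}$ are small, the Jacobian of the three conditions is
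therefore close to the matrix of pairings of $(\Lambda Q,\partial_1Q,-P_1)$ with
$(Q^3,\partial_1Q,Q)$. This matrix is triangular, with nonzero diagonal entries
$\frac12\int Q^4$, $\|\partial_1Q\|_{L^2}^2$ and $-(P_1,Q)$. By the implicit function
theorem, the decomposition exists near $t_n$, with $\varepsilon(t_n)=0$, and it can be
continued past any time at which this smallness holds.

Define the rescaled time by $\dd s=\lambda^{-3}\dd t$, and set
\[
m_1=\frac{\lambda_s}\lambda-b,\qquad m_2=\frac{z_s}\lambda-1,\qquad m_3=b_s-\Gamma(b).
\]
Inserting~\eqref{equ:ortho} into~\eqref{CP} and using~\eqref{def:Psi}, we get
\begin{equation}\label{equ:e}
\partial_s\varepsilon=\partial_1G+(b+m_1)\Lambda\varepsilon+m_2\partial_1\varepsilon+h,
\end{equation}
where
\begin{gather*}
G=(1-\Delta)\varepsilon-R,\qquad R=(W+\varepsilon)^3-W^3,\\
h=m_1\Lambda W+m_2\partial_1W-m_3\partial_bV-\Psi .
\end{gather*}

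\subsection{Bootstrap assumption}
Let $\psi(y_1)=(1+be^{-\kappa y_1})^{-1}$. From $\psi'=\kappa\psi(1-\psi)$ and
$1-\psi=be^{-\kappa y_1}\psi$, we read off
\begin{gather}
\psi'\le\kappa\min(\psi,1-\psi),\qquad|\psi''|\le\kappa\psi',\qquad b|\partial_b\psi|\le\psi,\label{est:psi1}\\
e^{-\kappa|y_1|}\lesssim\psi,\qquad be^{-\kappa|y_1|}\lesssim\psi'\le b^{-1}e^{-\kappa|y_1|},\label{est:psi2}\\
Q^4\psi'\lesssim b\psi,\qquad\frac{\psi^2}{\psi'}=\frac{e^{\kappa y_1}}{\kappa b},\qquad
\frac{(1-\psi)^2}{\psi'}=\frac{be^{-\kappa y_1}}\kappa .\label{est:psi3}
\end{gather}
We define $\|f\|_*^2=\int f^2\psi'$ and
\[
\cN(f)^2=\int\big(|\nabla f|^2+f^2\big)\psi,\qquad
\cD(f)=\int\big(|\nabla^2f|^2+2|\nabla f|^2+f^2\big)\psi',
\]
and we abbreviate $\cN=\cN(\varepsilon)$ and $\cD=\cD(\varepsilon)$. The bootstrap assumption is
\begin{equation}\label{est:Boot}
0<b\le b_0\quad\mbox{and}\quad\cN\le b^K .
\end{equation}
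By~\eqref{est:psi2}, it implies the smallness needed to continue the decomposition.

\begin{proposition}\label{prop:boot}
There are $K$, $b_0$ and $T_0>0$ such that, for all large $n$, the
decomposition~\eqref{equ:ortho} exists on $[t_n,T_0]$ and satisfies~\eqref{est:Boot}.
On this interval, \eqref{est:laws} holds uniformly in $n$, and
\begin{equation}\label{est:out}
b\asymp\lambda^\theta,\qquad\int_{s(t_n)}^{s(t)}\frac{\cD}{b^3}\dd s\le b(t).
\end{equation}
\end{proposition}

The proof is completed in \S\ref{SS:close}. Until then we work on an interval where
\eqref{equ:ortho} and~\eqref{est:Boot} hold.

\begin{lemma}\label{le:nonlinear}
We have
\begin{equation}\label{est:GN}
\|\varepsilon\|_{L^2}^2\lesssim b,\qquad\int\varepsilon^4\psi\lesssim b\,\cN^2,\qquad
\|\varepsilon^3\|_*\lesssim b\,\cD^{1/2}.
\end{equation}
If $Z$ is a fixed function which is $O(e^{-|y|/2})$ together with its derivatives, then
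\begin{equation}\label{est:GZ}
(\varepsilon,Z)=O(b^K),\qquad(G,Z)=(\varepsilon,\cL Z)+O(b^{K+1}).
\end{equation}
\end{lemma}

\begin{proof}
Both $Q+V$ and $Q+V+\varepsilon$ have smaller mass than $Q$, and $(\varepsilon,Q)=0$.
So $\|V\|_{L^2}^2$ and $\|V+\varepsilon\|_{L^2}^2$ are at most $-2(V,Q)\lesssim b$.
This gives the first bound. On a unit square $\Omega$, the Gagliardo--Nirenberg
inequalities read
\[
\|\varepsilon\|_{L^4(\Omega)}^4\lesssim\|\varepsilon\|_{L^2(\Omega)}^2\|\varepsilon\|_{H^1(\Omega)}^2,\qquad
\|\varepsilon\|_{L^6(\Omega)}^6\lesssim\|\varepsilon\|_{L^2(\Omega)}^4\|\varepsilon\|_{H^2(\Omega)}^2 .
\]
By~\eqref{est:psi1}, $\psi$ and $\psi'$ vary by at most a factor $e^\kappa$ on
$\Omega$. Summing over a tiling of $\R^2$ gives the other two bounds in~\eqref{est:GN}.

By~\eqref{est:psi2}, $|Z|\lesssim\psi$ and $\int|\varepsilon Z|\lesssim\cN$. Since
$\cL\varepsilon-G=3(W^2-Q^2)\varepsilon+3W\varepsilon^2+\varepsilon^3$, we get
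$|(\cL\varepsilon-G,Z)|\lesssim b\,\cN+\cN^2\lesssim b^{K+1}$.
\end{proof}

\begin{lemma}\label{le:mod}
We have
\begin{equation}\label{est:mod}
|m_1|+|m_2|\lesssim b^K\quad\mbox{and}\quad|m_3|\lesssim b^{K+1}.
\end{equation}
In particular, $\frac b2\le\frac{\lambda_s}\lambda\le2b$ and $b^2\le b_s\le2b^2$.
\end{lemma}

\begin{proof}
Pair~\eqref{equ:e} with $Z\in\{Q^3,\partial_1Q,Q\}$. By~\eqref{est:GZ} and
Proposition~\ref{prop:W}(ii)--(iii),
\[
m_1(\Lambda Q,Z)+m_2(\partial_1Q,Z)-m_3(\partial_bV,Z)
=(\varepsilon,\cL\partial_1Z)+O\big(b^{K+1}+b|m_1|+b|m_2|\big).
\]
For $Z=Q$, the first two terms on the left and the first term on the right vanish.
Hence $|m_3|\lesssim b^{K+1}+b|m_1|+b|m_2|$. The other two choices of $Z$ give
$|m_1|+|m_2|\lesssim b^K+|m_3|$, and~\eqref{est:mod} follows. For the last claim,
recall that $K\ge2$, $\Gamma(b)=\theta b^2+O_K(b^3)$ and $1<\theta<2$.
\end{proof}

\section{Energy estimate}\label{S:Energy}

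\subsection{Weighted energy}
We first fix $\kappa$. Set
\[
\mathcal B(f,g)=-\int g^2\psi'+2\int g\,\big(\psi'\partial_1^2f+\psi''\partial_1f\big).
\]

\begin{lemma}\label{le:forms}
If $\kappa$ and $b$ are smaller than a universal constant, the following hold for $f\in H^\infty$.
\begin{enumerate}
\item If $f$ is orthogonal to $Q^3$ and $\nabla Q$, then
$\int(|\nabla f|^2+f^2-3Q^2f^2)\psi\gtrsim\cN(f)^2$.
\item We have $\mathcal B(f,(1-\Delta)f)\le-\frac34\cD(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\kappa\in(0,\frac1{10})$.

Proof of (i). Apply Proposition~\ref{prop:L}(iii) to $f\sqrt\psi$. We have
$|\nabla(f\sqrt\psi)-\sqrt\psi\nabla f|\le\kappa|f|\sqrt\psi$. Since
$0\le1-\sqrt\psi\le be^{-\kappa y_1}\sqrt\psi$, the pairings of $f\sqrt\psi$ with
$Q^3$ and $\nabla Q$ are $O(b\,\cN(f))$. So the integral is at least
$(\mu-C\kappa-Cb^2)\cN(f)^2$.

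Proof of (ii). Integrate by parts. By~\eqref{est:psi1}, each term in which a
derivative falls on $\psi'$ is $O(\kappa\cD(f))$. This gives
\[
\mathcal B(f,(1-\Delta)f)=-\cD(f)-2\int\big((\partial_1f)^2+|\nabla\partial_1f|^2\big)\psi'
+O(\kappa\cD(f)).\qedhere
\]
\end{proof}

The weighted energy is
\[
\cF=\int\rho\,\psi,\quad\mbox{where}\quad
\rho=|\nabla\varepsilon|^2+\varepsilon^2-3W^2\varepsilon^2-2W\varepsilon^3-\tfrac12\varepsilon^4 .
\]

\begin{proposition}\label{prop:energy}
With constants independent of $K$, we have
\[
\cF\asymp\cN^2\quad\mbox{and}\quad\frac{\dd\cF}{\dd s}+\frac12\cD\lesssim b^{2K+1}.
\]
\end{proposition}

\begin{proof}
By~\eqref{est:V}, we have $|W|+|\nabla W|+|y\cdot\nabla W|+b|\partial_bW|\lesssim1$.
By~\eqref{est:GN}, we have $\int|\varepsilon|^3\psi\lesssim b^{1/2}\cN^2$ and
$\int|\rho|\psi\lesssim\cN^2$. Since $W^2=Q^2+O(b)$ and $\varepsilon$ is even in
$y_2$, Lemma~\ref{le:forms}(i) yields $\cF\asymp\cN^2$.

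The derivative of $\cF$ with respect to $\varepsilon$ is
$\cF'[f]=2(\psi G-\psi'\partial_1\varepsilon,f)$. By~\eqref{equ:e},
\begin{equation}\label{equ:dF}
\frac{\dd\cF}{\dd s}=\cF'[\partial_1G]+\cF'[h]
+(b+m_1)\cF'[\Lambda\varepsilon]+m_2\cF'[\partial_1\varepsilon]+b_s\partial_b\cF .
\end{equation}
Here $\cF'[\Lambda\varepsilon]$ means the derivative of $\cF(a\varepsilon(a\,\cdot))$
at $a=1$. No decay of $\varepsilon$ is required: in the variable $x$ the parameters
act only on $W$, $\psi$ and scalar factors, so $\cF$ is a $C^1$ function of
$\phi\in H^1$ and $(\lambda,z,b)$.

\smallskip
\textbf{Step 1.} Dissipation. We have
$|R|\lesssim(Q^2+b)|\varepsilon|+|\varepsilon|^3$. By~\eqref{est:GN} and the first
bound in~\eqref{est:psi3},
\begin{equation}\label{est:R}
\|G\|_*+\|R\|_*\lesssim\cD^{1/2}\quad\mbox{and}\quad
\|R\|_*\lesssim b^{K+\frac12}+b\,\cD^{1/2}.
\end{equation}
One integration by parts gives $\cF'[\partial_1G]=\mathcal B(\varepsilon,G)$.
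Replacing $G$ by $(1-\Delta)\varepsilon$ changes this by $O(\|R\|_*\cD^{1/2})$. So
Lemma~\ref{le:forms}(ii) gives
\[
\cF'[\partial_1G]+\tfrac34\cD\lesssim b^{K+\frac12}\cD^{1/2}+b\,\cD .
\]

\textbf{Step 2.} Source term. Write $h=h_0+h_1$, with
$h_0=m_1\Lambda Q+m_2\partial_1Q$. By~\eqref{est:mod} and Proposition~\ref{prop:W},
\[
\|e^{-\kappa y_1/2}h_0\|_{L^2}\lesssim b^K\quad\mbox{and}\quad\|h_1\|_\sharp\lesssim b^{K+1}.
\]
We split
\[
\tfrac12\cF'[h]=(G,h_0)-\big((1-\psi)G+\psi'\partial_1\varepsilon,h_0\big)
+\big(\psi G-\psi'\partial_1\varepsilon,h_1\big).
\]
The function $\cL h_0=-2m_1Q$ is orthogonal to $\varepsilon$, so~\eqref{est:GZ} gives
$(G,h_0)=O(b^{2K+1})$. For the other two terms we use the Cauchy--Schwarz
inequality, the bound $\psi'\le\min(\psi,1-\psi)$, the two identities
in~\eqref{est:psi3}, and~\eqref{est:R}. We obtain
\begin{align*}
|\cF'[h]|&\lesssim b^{2K+1}+\cD^{1/2}\big(b^{\frac12}\|e^{-\kappa y_1/2}h_0\|_{L^2}
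+b^{-\frac12}\|h_1\|_\sharp\big)\\
&\lesssim b^{2K+1}+b^{K+\frac12}\cD^{1/2}.
\end{align*}

\textbf{Step 3.} Motion of the parameters. Let $q=6W\varepsilon^2+2\varepsilon^3$ and
$J=\int y_1\rho\,\psi'$. Direct computation and~\eqref{est:psi1} give
\begin{align*}
\partial_b\cF&=\int\rho\,\partial_b\psi-\int q\,(\partial_bW)\psi=O(b^{-1}\cN^2),\\
\cF'[\partial_1\varepsilon]&=-\int\rho\,\psi'+\int q\,(\partial_1W)\psi=O(\cN^2),\\
\cF'[\Lambda\varepsilon]+J&=\int\big(2|\nabla\varepsilon|^2+q\,y\cdot\nabla W
-2W\varepsilon^3-\varepsilon^4\big)\psi=O(\cN^2).
\end{align*}
By Lemma~\ref{le:mod}, the last three terms of~\eqref{equ:dF} are thus
$O(b^{2K+1}+b|J|)$. To bound $J$, note that
$\big|\rho-|\nabla\varepsilon|^2\big|\lesssim|\varepsilon|(|\varepsilon|+|\varepsilon|^3)$ and
\[
\int y_1|\nabla\varepsilon|^2\psi'
=-\int\varepsilon\big(y_1\psi'\Delta\varepsilon+(y_1\psi')'\partial_1\varepsilon\big).
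\]
With~\eqref{est:GN}, this yields $|J|\lesssim\|\jy\varepsilon\|_*\cD^{1/2}$. For
$|y_1|\ge b^{-1/2}$, \eqref{est:psi2} gives $\jy^2\psi'\le b^{2K}$ if $b_0(K)$ is
small. Hence $\|\jy\varepsilon\|_*\lesssim b^{-1/2}\cD^{1/2}+b^K\|\varepsilon\|_{L^2}$, and
\[
b|J|\lesssim b^{\frac12}\cD+b^{K+1}\cD^{1/2}.
\]

\textbf{Step 4.} Conclusion. Adding these estimates, we find
\[
\frac{\dd\cF}{\dd s}+\frac34\cD\lesssim b^{\frac12}\cD+b^{K+\frac12}\cD^{1/2}+b^{2K+1},
\]
and Young's inequality ends the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boot}}\label{SS:close}
Let $T^\star$ be the supremum of the times $T\in(t_n,T_0]$ such that
\eqref{equ:ortho} and~\eqref{est:Boot} hold on $[t_n,T]$. We work on $[t_n,T^\star)$.

\smallskip
\textbf{Step 1.} Closing the estimate on $\varepsilon$. Since $\cF\ge0$ and
$b_s\ge b^2$, Proposition~\ref{prop:energy} implies
\[
\frac{\dd}{\dd s}\Big(\frac{\cF}{b^3}\Big)+\frac{\cD}{2b^3}\lesssim b^{2K-4}b_s .
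\]
We integrate, using $\varepsilon(t_n)=0$. For a constant $C_0$ independent of $K$,
\[
\frac{\cN^2}{b^3}+\int_{s(t_n)}^{s(t)}\frac{\cD}{b^3}\dd s\le\frac{C_0}{2K-3}\,b^{2K-3}.
\]
We now fix $K\ge2$ with $2K-3\ge4C_0$, and then $\delta$ and $b_0$. This gives
$\cN\le\frac12b^K$ and the integral bound in~\eqref{est:out}. From here on, constants
may depend on $K$.

\smallskip
\textbf{Step 2.} Laws of the parameters. By Lemma~\ref{le:mod},
\[
\frac{\dd}{\dd s}\log\frac b{\lambda^\theta}=\frac{\Gamma(b)+m_3}b-\theta(b+m_1)=O(b^2)=O(b_s).
\]
With~\eqref{equ:data}, this gives $b=\nu\lambda^\theta(1+O(b))$. Consequently
\[
\frac{\dd}{\dd t}\lambda^{3-\theta}=\frac{b+m_1}{\nu\lambda^\theta}=1+O(b).
\]
As $b$ is increasing, we get $\lambda^{3-\theta}=t(1+O(b))$, and so
$b\asymp t^{\nu\theta}$. Since $\nu\theta=3\nu-1$,
\[
\frac{\dd z}{\dd t}=\frac{1+m_2}{\lambda^2}=t^{-2\nu}+O(t^{\nu-1}).
\]
Integrating from~\eqref{equ:data} and using $2\nu-1=\frac{\theta-1}{3-\theta}$, we
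obtain~\eqref{est:laws}.

\smallskip
\textbf{Step 3.} Conclusion. Choose $T_0$, independent of $n$, so small that
$b\asymp t^{\nu\theta}$ forces $b\le\frac12b_0$. The functions $\lambda$ and $b$ are
increasing, and $(\lambda,z,b)$ has bounded derivative on $[t_n,T^\star)$. So the
decomposition extends to $T^\star$, and then beyond $T^\star$. Both bounds
in~\eqref{est:Boot} have been improved by a factor $2$. Therefore $T^\star=T_0$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{S:End}

Throughout this section, $\frac79\le\sigma<\frac\theta2$, and any dependence of
constants on $\sigma$ is displayed. We may assume $T_0\le1$ and $\lambda\le1$, so that
\begin{equation}\label{est:scale}
\|\cT f\|_{H^\sigma}\le\lambda^{-\sigma}\|f\|_{H^1}.
\end{equation}

\subsection{Uniform estimate of the $H^\sigma$ norm}
Let $(\Pi_j)_{j\ge0}$ be the inhomogeneous Littlewood--Paley projections on $\R^2$.
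For functions on $I\times\R^2$, where $I=[t_n,t]$ and $t\le T_0$, we set
\[
\|v\|_M=\|v\|_{L^4_{x_1}L^\infty_{x_2,I}},\qquad
\|v\|_{Y^\sigma}^2=\sum_{j\ge0}4^{j(1+\sigma)}\|\Pi_jv\|_{L^\infty_{x_1}L^2_{x_2,I}}^2 .
\]

\begin{lemma}\label{le:disp}
The following estimates hold for $v\in C^1(I;H^\infty)$.
\begin{enumerate}
\item \emph{Linear estimates.} If $v(t_n)=0$ and $g=(\partial_t+\partial_1\Delta)v$, then
\[
\|v\|_{L^\infty_IH^\sigma}+\|v\|_{Y^\sigma}\lesssim\|g\|_{L^1_IH^\sigma},\qquad
\|v\|_M\lesssim\|g\|_{L^1_IH^{7/9}}.
\]
\item \emph{Cubic estimate.} We have
$\|\partial_1(v^3)\|_{L^1_IH^\sigma}\lesssim t^{1/2}\|v\|_M^2\|v\|_{Y^\sigma}$.
\item \emph{Tail of the profile.} We have $\|\cT V\|_M\lesssim1$ and
$\|\cT V\|_{Y^\sigma}\lesssim_\sigma\lambda(t)^{\frac\theta2-\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). On the time interval $[0,1]$, we have
$\|\Pi_jU(\cdot)f\|_{L^\infty_{x_1}L^2_{x_2,t}}\lesssim2^{-j}\|\Pi_jf\|_{L^2}$.
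This follows from~\eqref{est:free} for $j\ge1$, and from Bernstein's inequality for
$j=0$. Now apply Minkowski's inequality to the Duhamel formula, using this bound, the
unitarity of $U$, and the second estimate in~\eqref{est:free}.

\smallskip
Proof of (ii). Let $v_j=\sum_{k<j-5}\Pi_kv$. Then $\Pi_j(v_j^3)=0$,
$\|v_j\|_M\lesssim\|v\|_M$ and $|v^3-v_j^3|\lesssim(v^2+v_j^2)|v-v_j|$. By H\"older's
inequality,
\[
\|\Pi_j(v^3)\|_{L^2(I\times\R^2)}\lesssim\|v\|_M^2\sum_{k\ge j-5}\|\Pi_kv\|_{L^\infty_{x_1}L^2_{x_2,I}} .
\]
Multiplying by $2^{j(1+\sigma)}$ and using Young's inequality for sequences, we get
$\|v^3\|_{L^2_IH^{1+\sigma}}\lesssim\|v\|_M^2\|v\|_{Y^\sigma}$. The Cauchy--Schwarz
inequality in time gives (ii).

\smallskip
Proof of (iii). By~\eqref{est:V}, $|V|\lesssim b(1+b|y_1|)^{-1}$. By
Proposition~\ref{prop:boot}, $\lambda/b\gtrsim1+|z|$. Hence
\[
|\cT V|\lesssim\big(\lambda/b+|x_1-z|\big)^{-1}\lesssim\langle x_1\rangle^{-1},
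\]
which bounds the norm $M$. Next, $V$ and $\Delta V$ are $O(b)$ in
$L^\infty_{y_1}L^2_{y_2}$. So, at each time,
\[
\|\Pi_j\cT V\|_{L^\infty_{x_1}L^2_{x_2}}\lesssim b\lambda^{-\frac12}\min\big(1,(2^j\lambda)^{-2}\big).
\]
We sum in $j$ and use $b\,\dd s\asymp\dd\lambda/\lambda$ and $b\asymp\lambda^\theta$ to obtain
\[
\|\cT V\|_{Y^\sigma}^2\lesssim\int_{s(t_n)}^{s(t)}b^2\lambda^{-2\sigma}\dd s
\lesssim\int_0^{\lambda(t)}\lambda^{\theta-2\sigma}\frac{\dd\lambda}\lambda
\lesssim_\sigma\lambda(t)^{\theta-2\sigma}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Hs}
If $T_0$ is small enough, independently of $n$ and $\sigma$, then for $t\in[t_n,T_0]$,
\begin{equation}\label{est:Hs}
\|\phi(t)-\cT Q\|_{H^\sigma}\le C_\sigma\lambda(t)^{\frac\theta2-\sigma}
\quad\mbox{and}\quad
\|\partial_1(\phi^3)\|_{L^1([t,T_0];H^\sigma)}\le C_{\sigma,t}.
\end{equation}
\end{proposition}

\begin{proof}
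Let $w=\cT\varepsilon$. Then $w(t_n)=0$, and~\eqref{equ:e} becomes
\begin{gather*}
(\partial_t+\partial_1\Delta)w=-\partial_1\big((\cT V+w)^3\big)+\lambda^{-3}\cT f,\\
f=h+\partial_1(V^3)-3\partial_1\big(Q\varepsilon(Q+2V+\varepsilon)\big).
\end{gather*}

\textbf{Step 1.} Estimate of $f$. By Proposition~\ref{prop:W} and~\eqref{est:mod},
$\|h\|_{H^1}+\|V^3\|_{H^2}\lesssim b^{3/2}$. By~\eqref{est:psi2},
$\|e^{-\langle y\rangle/4}\varepsilon\|_{H^2}^2\lesssim\cD/b$. Since $H^2(\R^2)$ is an
algebra and $e^{\langle y\rangle/2}Q\in W^{2,\infty}$,
\[
\|f\|_{H^1}\lesssim b^{\frac32}+(\cD/b)^{\frac12}+\cD/b\lesssim b^{\frac32}+b^{-\frac52}\cD .
\]
Note that $\lambda^{-\sigma}\lesssim b^{-1/2}$. Using~\eqref{est:scale},
\eqref{est:out} and $b\,\dd s\asymp\dd\lambda/\lambda$, we get
\[
\|\lambda^{-3}\cT f\|_{L^1_IH^\sigma}
\lesssim\int_{s(t_n)}^{s(t)}\Big(\lambda^{-\sigma}b^{\frac32}+\frac{\cD}{b^3}\Big)\dd s
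\lesssim_\sigma\lambda(t)^{\frac\theta2-\sigma}.
\]

\textbf{Step 2.} Conclusion. The function
$A_\sigma(t)=\|(\partial_t+\partial_1\Delta)w\|_{L^1_IH^\sigma}$ is finite and
continuous, and it vanishes at $t_n$. By Step 1 and Lemma~\ref{le:disp},
\[
A_\sigma\le C_\sigma\lambda^{\frac\theta2-\sigma}
+Ct^{\frac12}(1+A_{7/9})^2\big(C_\sigma\lambda^{\frac\theta2-\sigma}+A_\sigma\big).
\]
Take first $\sigma=\frac79$. If $T_0$ is small, a continuity argument gives
$A_{7/9}\le1$ on $[t_n,T_0]$. If moreover $8CT_0^{1/2}\le1$, it follows that
$A_\sigma\le3C_\sigma\lambda^{\frac\theta2-\sigma}$ for every $\sigma$.

Now $\phi-\cT Q=\cT V+w$, with
$\|\cT V\|_{H^\sigma}\lesssim\lambda^{-\sigma}b^{1/2}$ and
$\|w\|_{H^\sigma}\lesssim A_\sigma$. This proves the first bound in~\eqref{est:Hs}.
For the second, write
$-\partial_1(\phi^3)=(\partial_t+\partial_1\Delta)(w+\cT W)$. The contribution of $w$
is at most $A_\sigma(T_0)$. That of $\cT W$ is bounded because, on $[t,T_0]$, the
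functions $\log\lambda$, $\log b$, $z$ and their derivatives are bounded uniformly in $n$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{SS:limit}
We restore the index $n$.

\smallskip
\textbf{Step 1.} Compactness. On each compact subinterval of $(0,T_0]$, the functions
$(\lambda_n,z_n)$ are bounded in $C^1$, and $\phi_n$ is bounded in
$H^{\frac79}\subset L^6$. By~\eqref{CP}, $\partial_t\phi_n$ is bounded there in
$H^{-3}$. The Arzel\`a--Ascoli theorem provides a subsequence such that, for every
$t\in(0,T_0]$,
\[
(\lambda_n,z_n)(t)\to(\lambda,z)(t)\quad\mbox{and}\quad
\phi_n(t)\rightharpoonup\cS(t)\ \mbox{in}\ H^{\frac79}.
\]
Proposition~\ref{prop:boot} gives~\eqref{est:laws}. The first bound
in~\eqref{est:Hs} and weak lower semicontinuity give~\eqref{est:main}.

\smallskip
\textbf{Step 2.} The limit is a strong solution. By Rellich's theorem,
$\phi_n(t)\to\cS(t)$ in $L^3_{\rm loc}$, and so $\phi_n(t)^3\rightharpoonup\cS(t)^3$
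in $L^2$. We test the Duhamel formula for $\phi_n$ against a Schwartz function and use
dominated convergence. This yields
\begin{equation}\label{equ:Duhamel}
\cS(t)=U(t-T_0)\cS(T_0)-\int_{T_0}^tU(t-\tau)\,\partial_1(\cS^3)(\tau)\dd\tau .
\end{equation}
At each time,
$\|\partial_1(\cS^3)\|_{H^\sigma}\le\liminf_n\|\partial_1(\phi_n^3)\|_{H^\sigma}$. By
Fatou's lemma and~\eqref{est:Hs},
\[
\partial_1(\cS^3)\in L^1_{\rm loc}((0,T_0];H^\sigma).
\]
Hence~\eqref{equ:Duhamel} holds in $H^\sigma$, and $\cS\in C((0,T_0];H^\sigma)$. By
Minkowski's inequality, $\cS$ also inherits, locally in time, the mixed space-time
bounds of free $H^\sigma$ waves. It therefore lies in the uniqueness class of the
local theory of~\cite{LinPas}.

\smallskip
\textbf{Step 3.} Mass. By~\eqref{equ:Duhamel}, $U(-t)\cS(t)$ is locally absolutely
continuous in $L^2$. For almost every $t$, the function $g=\cS(t)^3$ satisfies
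$g,\partial_1g\in L^2$. Thus $g(\cdot,x_2)\in H^1(\R)$ for almost every $x_2$, and
\[
\frac{\dd}{\dd t}\|\cS\|_{L^2}^2=-2(\partial_1g,\cS)=-\frac32\int\partial_1\big(|g|^{\frac43}\big)=0 .
\]
So the mass of $\cS$ is constant. Letting $t\downarrow0$ in~\eqref{est:main} shows that
$\|\cS(t)\|_{L^2}=\|Q\|_{L^2}$. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BGFR} D. Bhattacharya, L. G. Farah and S. Roudenko.
Global well-posedness for low regularity data in the 2d modified Zakharov--Kuznetsov equation.
\emph{J. Differential Equations} \textbf{268} (2020), 7962--7997.

\bibitem{BW} J. Bourgain and W. Wang.
Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{25} (1997), 197--215.

\bibitem{Bozgan} F. Bozgan.
Infinite-point blow-up rates for the $L^2$-critical two-dimensional Zakharov--Kuznetsov equation.
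Preprint, arXiv:2612.06354.

\bibitem{BGMY} F. Bozgan, T.-E. Ghoul, N. Masmoudi and K. Yang.
Blow-up dynamics for the $L^2$ critical case of the 2D Zakharov--Kuznetsov equation.
Preprint, arXiv:2406.06568.

\bibitem{CLY} G. Chen, Y. Lan and X. Yuan.
On the near soliton dynamics for the 2D cubic Zakharov--Kuznetsov equations.
\emph{Comm. Math. Phys.} (2025); arXiv:2407.00300.

\bibitem{CLYMINI} G. Chen, Y. Lan and X. Yuan.
Nonexistence of minimal mass blow-up solution for the 2D cubic Zakharov--Kuznetsov equation.
\emph{SIAM J. Math. Anal.} (2025); arXiv:2412.02131.

\bibitem{Comkdv} V. Combet and Y. Martel.
Sharp asymptotics for the minimal mass blow up solution of the critical gKdV equation.
\emph{Bull. Sci. Math.} \textbf{141} (2017), 20--103.

\bibitem{FHR} L. G. Farah, J. Holmer and S. Roudenko.
Instability of solitons in the 2d cubic Zakharov--Kuznetsov equation.
\emph{Fields Inst. Commun.} \textbf{83} (2019), 295--371.

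\bibitem{FHRY} L. G. Farah, J. Holmer, S. Roudenko and K. Yang.
Blow-up in finite or infinite time of the 2D cubic Zakharov--Kuznetsov equation.
arXiv:1810.05121.

\bibitem{Kato} T. Kato.
On the Cauchy problem for the (generalized) Korteweg--de Vries equation.
\emph{Adv. Math. Suppl. Stud.} \textbf{8} (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega.
Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle.
\emph{Comm. Pure Appl. Math.} \textbf{46} (1993), 527--620.

\bibitem{KST} J. Krieger, W. Schlag and D. Tataru.
Renormalization and blow up for charge one equivariant critical wave maps.
\emph{Invent. Math.} \textbf{171} (2008), 543--615.

\bibitem{LY} Y. Lan and X. Yuan.
Construction of blow-up solution with minimal mass for 2D cubic Zakharov--Kuznetsov equation.
arXiv:2508.16960.

\bibitem{LinPas} F. Linares and A. Pastor.
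Well-posedness for the two-dimensional modified Zakharov--Kuznetsov equation.
\emph{SIAM J. Math. Anal.} \textbf{41} (2009), 1323--1339.

\bibitem{LinPasJFA} F. Linares and A. Pastor.
Local and global well-posedness for the 2D generalized Zakharov--Kuznetsov equation.
\emph{J. Funct. Anal.} \textbf{260} (2011), 1060--1085.

\bibitem{Martel} Y. Martel.
Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations.
\emph{Amer. J. Math.} \textbf{127} (2005), 1103--1140.

\bibitem{MMR} Y. Martel, F. Merle and P. Rapha\"el.
Blow up for the critical generalized Korteweg--de Vries equation. I: Dynamics near the soliton.
\emph{Acta Math.} \textbf{212} (2014), 59--140.

\bibitem{MMR1} Y. Martel, F. Merle and P. Rapha\"el.
Blow up for the critical gKdV equation. II: Minimal mass dynamics.
\emph{J. Eur. Math. Soc.} \textbf{17} (2015), 1855--1925.

\bibitem{MartelPilod} Y. Martel and D. Pilod.
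Finite point blowup for the critical generalized Korteweg--de Vries equation.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{25} (2024), 371--425.

\bibitem{Merlek} F. Merle.
Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity.
\emph{Comm. Math. Phys.} \textbf{129} (1990), 223--240.

\bibitem{Merlenls} F. Merle.
Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power.
\emph{Duke Math. J.} \textbf{69} (1993), 427--454.

\bibitem{RaSz} P. Rapha\"el and J. Szeftel.
Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS.
\emph{J. Amer. Math. Soc.} \textbf{24} (2011), 471--546.

\bibitem{RV} F. Ribaud and S. Vento.
A note on the Cauchy problem for the 2D generalized Zakharov--Kuznetsov equations.
\emph{C. R. Math. Acad. Sci. Paris} \textbf{350} (2012), 499--503.

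\bibitem{Weinstein} M. I. Weinstein.
Nonlinear Schr\"odinger equations and sharp interpolation estimates.
\emph{Comm. Math. Phys.} \textbf{87} (1982/83), 567--576.

\end{thebibliography}
\end{document}
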